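# Training-Based Multiuser MIMO at Finite SNR: When Orthogonal Pilots Are Optimal, and the Throughput When They Are Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study throughput maximization in a training-based multiuser MIMO uplink with arbitrary large-scale fading and per-user power constraints. Yuan, Fan and Zhang showed that giving orthogonal pilots to the strongest users is asymptotically optimal as the signal-to-noise ratio (SNR) tends to infinity. We prove that this design is exactly optimal above an explicit finite threshold, for any numbers of antennas and users. The threshold is the best possible for every training fraction. With $L$ pilot symbols, it suffices that the $L$th strongest user has receive SNR at least $1.2/L$. At every SNR, we also determine the optimal throughput to within $O(\log N)$ by a formula with three scalar parameters, where $N$ is the number of receive antennas. For co-located users, we find the exact optimum without assuming equal power allocation.

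## I. Introduction

A base station (BS) that learns its channels from pilots must divide time and energy between estimation and data. For a point-to-point MIMO link, Hassibi and Hochwald [2] optimized this division using a worst-case-noise achievable rate. In the multiuser uplink, every user has its own energy budget and its own path loss. Admitting more users than there are pilot symbols then brings in more energy, but forces the pilots to overlap.

Yuan, Fan and Zhang [1] posed the joint optimization of pilots, powers and user selection for this uplink, and derived upper and lower bounds. Their main result for general fading [1, Theorem 4] is that the lower bound, which gives orthogonal pilots to the strongest users, is optimal in the limit of infinite SNR. When the users outnumber the pilot symbols, the problem at finite SNR was left open.

In this paper, we treat that problem. Let $L=\alpha T$ of the $T$ symbols in a frame be pilots.

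1. **Exact optimality (Theorem 3).** Orthogonal pilots for the $L$ strongest users are exactly optimal whenever the $L$th user has receive SNR at least $E_*(\alpha)/T$. The function $E_*$ is explicit, and it cannot be lowered at any $\alpha$. For $T=200$ and $L=100$, the threshold is about $-19$ dB.
2. **All SNRs (Theorems 2 and 4).** We give upper and lower bounds that differ by $O(\log N)$, uniformly in all other parameters. They determine the throughput per antenna in every large-system limit.
3. **Uniform fading (Theorem 5).** We find the exact optimum at every SNR over all pilots and all power allocations.

All three rest on a new converse (Theorem 1). It says that any pilot matrix performs no better than a scheme in which each user owns a fraction of one pilot dimension. As in [1], throughput means the worst-case-noise rate, not the noncoherent capacity.

### A. Other Related Work

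Pastore, Joham and Fonollosa [3] jointly optimized pilots and precoders for a correlated link under a total energy constraint. Non-orthogonal multiuser pilots have been designed by iterative algorithms [4], [5], and Welch-bound-equality pilots are used in [1], [6]. Wennemo, Sung and Björnson [7] recently showed that pilot sharing can raise the sum rate under maximum-ratio combining and correlated fading. We are not aware of an earlier finite-SNR optimality result for the problem of [1] with unequal fading and more users than pilot symbols.

Our fractional shares resemble the effective bandwidths of CDMA sequence design [8]. The frames in Lemma 2 are an instance of the eigenstep construction of [9].

### B. Organization

Section II states the problem. Section III derives the upper bound. Section IV analyzes orthogonal and shared pilots and shows when they meet it. Section V treats uniform fading, and Section VI concludes. The longer proofs are in the appendices.

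### C. Notation

Bold letters denote vectors and matrices, $(\cdot)^\dagger$ is the Hermitian transpose, and $x^+=\max\{x,0\}$. Rates are in nats.

## II. Preliminaries

### A. System Model

We use the model of [1]. An $N$-antenna BS receives $K$ single-antenna users over a frame of $T$ symbols:

$$\mathbf Y=\mathbf{HDX}+\mathbf W.\tag{1}$$

The entries of $\mathbf H$ are i.i.d. $\mathcal{CN}(0,1)$, and those of $\mathbf W$ are i.i.d. $\mathcal{CN}(0,N_0)$. The matrix $\mathbf D=\mathrm{diag}\{d_1,\dots,d_K\}$ is known, with $d_1\ge\dots\ge d_K\ge0$ and $d_1>0$. Each user has energy $TP_0$. We put $\rho_0=P_0/N_0$ and $E_k=T\rho_0d_k^2$.

### B. Training Phase

The first $L=\alpha T\in\{1,\dots,T-1\}$ symbols carry the pilot matrix $\mathbf X_{\rm p}$. Let $\mathbf A=\mathbf{DX}_{\rm p}/\sqrt{N_0}\in\mathbb C^{K\times L}$ have rows $\mathbf a_k^\dagger$, and let $p_k=\|\mathbf a_k\|^2$. Appending users with $d_k=0$ if necessary, we assume $K\ge L$.

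### C. Data Transmission Phase

The remaining $\tau=T-L$ symbols carry data. Let $q_k$ be the receive data SNR of user $k$, and let $\mathbf Q=\mathrm{diag}\{q_1,\dots,q_K\}$. The power constraints are

$$p_k+\tau q_k\le E_k.\tag{2}$$

Let $\lambda_1\ge\dots\ge\lambda_L\ge0$ be the eigenvalues of $(\mathbf I+\mathbf A^\dagger\mathbf A)^{-1}\mathbf A^\dagger\mathbf{QA}$. The normalized power of noise plus estimation error is

$$\sigma^2=1+\sum_kq_k-\sum_i\lambda_i.\tag{3}$$

By [1, Sec. III], the throughput is $R=(1-\alpha)\Phi(\boldsymbol\lambda/\sigma^2)$, where

$$\Phi(\mathbf x)=\mathbb E\ln\det\big(\mathbf I_N+\mathbf G\,\mathrm{diag}\{\mathbf x\}\,\mathbf G^\dagger\big)\tag{4}$$

and $\mathbf G\in\mathbb C^{N\times L}$ has i.i.d. $\mathcal{CN}(0,1)$ entries.

The function $\Phi$ is symmetric, concave and continuously differentiable, with partial derivatives $g_i>0$. By the Cauchy–Binet formula, it is also convex in $(\ln x_i)$. These two convexity properties and the symmetry give

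$$x_i\ge x_j\ \Longrightarrow\ g_i\le g_j\ \text{ and }\ g_ix_i\ge g_jx_j.\tag{5}$$

### D. Problem Statement

A *design* is a pair $(\mathbf A,\mathbf Q)$ satisfying (2). We seek

$$C=\max_{\text{designs}}\Phi(\boldsymbol\lambda/\sigma^2).\tag{6}$$

User selection is included, since $p_k=q_k=0$ is allowed. The full problem of [1] is to maximize $(1-\alpha)C$ over the $T-1$ values of $L$.

## III. Throughput Upper Bound

### A. Problem Relaxation

The relaxation in [1] credits every user with the estimation accuracy of an orthogonal pilot. The following theorem, proved in Appendix A, accounts for the cost of overlap.

**Theorem 1.** *Consider a design with $J$ positive eigenvalues $\lambda_1,\dots,\lambda_J$. There is a nonnegative $J\times K$ matrix $(\pi_{ik})$ with row sums equal to $1$ and column sums at most $1$, such that $\pi_{ik}=0$ unless $q_k>\lambda_i$, and*

$$p_k\ \ge\sum_{i:\,\lambda_i<q_k}\pi_{ik}\,\frac{\lambda_i}{q_k-\lambda_i}\qquad\text{for all }k.\tag{7}$$

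*Remark 1.* User $k$ alone would need pilot energy $\lambda/(q_k-\lambda)$ to create the eigenvalue $\lambda$. So no pilot matrix is cheaper than a fractional assignment of eigenvalues to users. For equal $q_k$, this is Schur's theorem on the diagonal of a Hermitian matrix.

Define the *states* of a user with energy $E$ by

$$\mathcal S(E)=\{(w,\ell,q):\ 0\le w\le1,\ \ 0\le\ell\le q\le E/\tau,\ \ w\ell\le(E-\tau q)(q-\ell)\}.\tag{8}$$

We call $w$ the *share*, $\ell$ the *level*, and $n=q-w\ell$ the *noise* of the state. For $w>0$, the last constraint reads $\ell\le qp/(w+p)$ with $p=E-\tau q$.

Equality has a simple realization. Take $L'$ columns of the $K'$-point DFT matrix, scale each row to energy $p$, and give all $K'$ users the data SNR $q$. Then all $L'$ eigenvalues equal $qp/(w+p)$ with $w=L'/K'$. We call these *DFT pilots*.

**Corollary 1.** *For any design, define $w_k$ and $\ell_k$ by*

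$$w_k=\sum_i\pi_{ik},\qquad w_k\ell_k=\sum_i\pi_{ik}\lambda_i,\tag{9}$$

*with $\ell_k=0$ if $w_k=0$. Then $(w_k,\ell_k,q_k)\in\mathcal S(E_k)$, $\sum_kw_k=J\le L$, and $\sigma^2=1+\sum_kn_k$.*

*Proof.* Apply Jensen's inequality to the convex function $\lambda/(q_k-\lambda)$ in (7), and use (2) and (3). ∎

### B. Decoupling the Users

Let $\kappa(\delta)=\delta-N-N\ln(\delta/N)$, and let

$$\Psi(\mathbf x)=\min_{\delta>0}\Big\{\sum_i\ln(1+\delta x_i)+\kappa(\delta)\Big\}.\tag{10}$$

This is the standard large-system approximation of $\Phi$ [10]. We need an error bound that is uniform in $\mathbf x$, which is proved in Appendix B.

**Lemma 1.** *For all $\mathbf x\ge0$, we have $|\Phi(\mathbf x)-\Psi(\mathbf x)|\le1+\frac12\ln N$.*

Now define

$$H(E;a,b,\mu)=\max_{(w,\ell,q)\in\mathcal S(E)}\big\{w\ln(1+a\ell)-(b-a)(q-w\ell)-\mu w\big\},\tag{11}$$

$$\Theta=\sup_{b>0}\ \inf_{a>0,\ \mu\ge0}\Big\{N\ln\frac ba+a-b+\mu L+\sum_{k=1}^KH(E_k;a,b,\mu)\Big\}.\tag{12}$$

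The users interact only through three scalars, and the inner minimization is convex in $(\ln a,\mu)$. The next bound is proved in Appendix C.

**Theorem 2.** *For all system parameters, $C\le\Theta+\frac12\ln N+1$.*

## IV. Throughput Lower Bound

### A. Orthogonal Pilots

A design is *orthogonal* if its nonzero pilots are mutually orthogonal. A user with its own pilot dimension contributes the eigenvalue $\ell=qp/(1+p)$ and the noise $u=q/(1+p)$. The feasible pairs correspond to the states with $w=1$, and they form the set

$$\mathcal O(E)=\{(\ell,u):0\le u\le E/\tau,\ 0\le\ell\le\Lambda_E(u)\},\qquad\Lambda_E(u)=\frac{u(E-\tau u)}{1+\tau u}.\tag{13}$$

This set is convex and grows with $E$. Hence the best orthogonal design uses only users $1,\dots,L$. With $t=1/\sigma^2$ and $v_k=tu_k$, it is found from one concave program:

$$\max\ \Phi(\mathbf x)\quad\text{subject to}\quad(x_k,v_k)\in t\,\mathcal O(E_k),\quad t+\sum_{k\le L}v_k=1.\tag{14}$$

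Its solution can be tested for global optimality by looking at one user. The proof is in Appendix D.

**Proposition 1.** *An optimal orthogonal design on users $1,\dots,L$ solves (6) if*

$$p_L^2\ge\tau q_L.\tag{15}$$

### B. Exact Optimality

Let $z=\sqrt{(1-\alpha)/\alpha}$. Define $E_*(\alpha)=\xi_*+\xi_*^2$, where $\xi_*>0$ is the unique solution of

$$\chi(\xi):=\frac{\xi^2(1+\xi+\xi^2)}{1+\xi}=z+z^2.\tag{16}$$

The following is our main result, and its proof is in Appendix E.

**Theorem 3.**

*(a) If $T\rho_0d_L^2\ge E_*(\alpha)$, then the solution of (14) is optimal among all designs. This holds for all $N$, $K$, $T$ and all values of the other fading coefficients.*

*(b) For every rational $\alpha\in(0,1)$ and every $E\in(0,E_*(\alpha))$, there is a system with training fraction $\alpha$ and $T\rho_0d_L^2=E$ in which no orthogonal design is optimal.*

**Corollary 2.** *If $L\rho_0d_L^2\ge6/5$, then the solution of (14) is optimal among all designs.*

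*Proof.* Write $E_L=\xi+\xi^2$. The hypothesis is $E_L\ge\frac65(1+z^2)$. Therefore $z+z^2\le\frac32(1+z^2)-1\le\frac54E_L-1$. On the other hand,

$$\chi(\xi)-\tfrac54(\xi+\xi^2)+1=\frac{(\xi-1)^2(\xi^2+\frac74\xi+1)}{1+\xi}\ge0 .$$

Since $\chi$ is increasing, $\xi\ge\xi_*$. ∎

*Remark 2.* At $\alpha=1/2$ we have $\xi_*>1.12$, so the constant $6/5$ cannot be replaced by $1.18$. The optimality assertion of [1, Theorem 4] follows from Theorem 3(a) on letting $\rho_0\to\infty$.

### C. Shared Pilots

Below the threshold, users may have to share pilot dimensions. Any collection of states can be realized at the cost of one stream, as Appendix F shows by an explicit construction.

**Lemma 2.** *Suppose that $m$ users have states with $w_k\ell_k>0$ and $\ell_1\ge\dots\ge\ell_m$, and let $W=\sum_kw_k$. There are pilots of length $\lceil W\rceil$ that satisfy (2) with the data SNRs $q_k$, and whose eigenvalues obey*

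$$\sum_ih(\lambda_i)\ge\sum_kw_kh(\ell_k)-h(\ell_1)\tag{17}$$

*for every nondecreasing function $h\ge0$.*

In Appendix G, we use this lemma to match Theorem 2.

**Theorem 4.** *For all system parameters,*

$$C\ge\Theta-\tfrac12\ln N-4\ln\Big(1+\frac N{3L}\Big)-10.\tag{18}$$

*Remark 3.* By Theorems 2 and 4, $|C-\Theta|/N\to0$ as $N\to\infty$, uniformly in $K$, $T$, $L$, $\rho_0$ and $\{d_k\}$. The same holds after optimizing the training length.

## V. Throughput Optimization with Uniform Large-Scale Fading

For co-located users, [1, Sec. V] optimizes the pilots under the assumption that all active users split their power in the same way. The problem is not concave, so symmetry alone does not justify this assumption. The next theorem, proved in Appendix H, shows that it loses nothing.

**Theorem 5.** *Let $E_1=\dots=E_K=E$ with $K\ge L$. Then $C=\Phi(x,\dots,x)$, where*

$$x=\max_{K'\in\{L,\dots,K\}}\ \max_{\substack{p,q\ge0\\p+\tau q=E}}\ \frac{\ell}{1+K'q-L\ell},\qquad\ell=\frac{K'pq}{L+K'p}.\tag{19}$$

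*The optimum is attained by $K'$ users with equal powers and DFT pilots.*

## VI. Conclusions

We found the best possible SNR threshold above which orthogonal pilots for the strongest users maximize the throughput. We also determined the throughput at all SNRs to within $O(\log N)$, and exactly under uniform fading. One case remains unresolved at finite size. When the fading is unequal and (15) fails, we have only the bounds of Theorems 2 and 4, which are informative for large arrays. Finding the exact optimum there is open.

## Appendix A: Proof of Theorem 1

Fix $i\le J$ and let $\boldsymbol\Delta=\mathrm{diag}\{(q_k-\lambda_i)^+/\lambda_i\}$. By the Courant–Fischer theorem,

$$\mathbf v^\dagger\mathbf A^\dagger(\mathbf Q-\lambda_i\mathbf I)\mathbf A\mathbf v\ge\lambda_i\|\mathbf v\|^2$$

on a subspace of dimension $i$. Thus $\mathbf A^\dagger\boldsymbol\Delta\mathbf A$ has $i$ eigenvalues that are at least $1$, and so does $\boldsymbol\Delta^{1/2}\mathbf{AA}^\dagger\boldsymbol\Delta^{1/2}$.

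Apply $\boldsymbol\Delta^{1/2}$ to the span of the corresponding eigenvectors of the latter matrix. This gives an $i$-dimensional space $\mathcal Z_i\subset\mathbb C^K$, supported on $\{k:q_k>\lambda_i\}$, with

$$\mathbf y^\dagger\mathbf{AA}^\dagger\mathbf y\ge\sum_{k:\,q_k>\lambda_i}|y_k|^2\frac{\lambda_i}{q_k-\lambda_i},\qquad\mathbf y\in\mathcal Z_i.$$

Let $\mathbf C=\mathrm{diag}\{c_k\}$ with arbitrary $c_k>0$. Since $\dim\mathcal Z_i=i$, we can choose $\mathbf y_i\in\mathcal Z_i$ successively so that the vectors $\mathbf e_i=\mathbf C^{-1/2}\mathbf y_i$ are orthonormal. Put $\pi_{ik}=|e_{i,k}|^2$. This matrix lies in the polytope $\Pi$ defined by the sum and support conditions of the theorem. Moreover,

$$\sum_kc_kp_k=\mathrm{tr}(\mathbf C^{1/2}\mathbf{AA}^\dagger\mathbf C^{1/2})\ge\sum_i\mathbf y_i^\dagger\mathbf{AA}^\dagger\mathbf y_i\ge\sum_kc_kF_k(\pi),$$

where $F_k(\pi)$ is the right side of (7).

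If $\mathbf p$ were outside the closed convex set $F(\Pi)+\mathbb R_+^K$, some $\mathbf c\ge0$ would separate them strictly. As $\Pi$ is compact, we could perturb $\mathbf c$ to be positive. This would contradict the last display. ∎

## Appendix B: Proof of Lemma 1

Let $\varpi_j=j^je^{-j}/j!$. Stirling's formula gives $\varpi_j\ge1/(e\sqrt N)$ for $0\le j\le N$.

Following [11], expand the determinant in (4) as $\sum_{|I|=|S|}|\det\mathbf G_{I,S}|^2\prod_{i\in S}x_i$. A $j\times j$ minor has $\mathbb E|\det|^2=j!$. With $\psi$ the digamma function, it also satisfies

$$\mathbb E\ln|\det|^2=\sum_{l\le j}\psi(l)=j\psi(j)-j+1\ge\ln(j!\,\varpi_j).$$

Let $Z$ be the expected determinant in (4). Jensen's inequality, applied to the logarithm and to the log-sum-exp function, yields

$$\ln Z-\ln(e\sqrt N)\le\Phi\le\ln Z.$$

The number $Z/N!$ is the coefficient of $s^N$ in $e^s\prod_i(1+x_is)$. Let $\delta$ attain (10). Let $Y$ be the sum of a Poisson($\delta$) variable and Bernoulli variables with means $\delta x_i/(1+\delta x_i)$, all independent. Stationarity of $\delta$ says that $\mathbb EY=N$. Comparing generating functions gives

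$$Z=e^\Psi\Pr(Y=N)/\varpi_N.$$

Hoeffding [12, Theorem 5] proved that, among sums of a given number of independent Bernoulli variables with a given integer mean, the binomial is the least likely to equal its mean. Approximating the Poisson variable by binomials gives $\Pr(Y=N)\ge\varpi_N$. Hence $\Psi\le\ln Z\le\Psi+\ln(e\sqrt N)$, and the lemma follows. ∎

## Appendix C: Proof of Theorem 2

A *profile* $\nu$ gives each user $k$ a probability measure $\nu_k$ on $\mathcal S(E_k)$. Write $\langle h\rangle=\sum_k\int h\,d\nu_k$ and $\sigma^2=1+\langle n\rangle$. Call $\nu$ *admissible* if $\langle w\rangle\le L$. Define

$$\Psi(\nu)=\min_{\delta>0}\big\{\langle w\ln(1+\delta\ell/\sigma^2)\rangle+\kappa(\delta)\big\},\tag{20}$$

$$\mathcal L(\nu;a,b,\mu)=\langle w\ln(1+a\ell)\rangle-(b-a)\sigma^2+N\ln\frac ba+\mu(L-\langle w\rangle).$$

Substitute $\delta=a\sigma^2$ and use $\max_b(N\ln b-b\sigma^2)=-N-N\ln(\sigma^2/N)$. For admissible $\nu$, this gives $\Psi(\nu)=\max_b\min_{a,\mu}\mathcal L$, attained at $b=N/\sigma^2$. For other $\nu$, the infimum over $\mu$ is $-\infty$. The expression in braces in (12) equals $\max_\nu\mathcal L$.

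The profiles form a weakly compact convex set. The function $\mathcal L$ is continuous, affine in $\nu$, and convex in $(\ln a,\mu)$. Sion's minimax theorem [13] therefore allows us to exchange $\max_\nu$ and $\inf_{a,\mu}$. We obtain

$$\Theta=\max_{\nu\text{ admissible}}\Psi(\nu).\tag{21}$$

For any design, the states of Corollary 1 form an admissible profile $\nu$ with the same $\sigma^2$. Jensen's inequality and (9) give $\Psi(\boldsymbol\lambda/\sigma^2)\le\Psi(\nu)\le\Theta$. Lemma 1 completes the proof. ∎

## Appendix D: Proof of Proposition 1

Let $\mathbf x^*$ solve (14), let $g_k$ be the partial derivatives of $\Phi$ there, and put $\theta=\sum_kg_kx_k^*>0$. By concavity, it suffices to show that every design satisfies $\sum_ig_i\lambda_i/\sigma^2\le\theta$, that is,

$$\sum_ig_i\lambda_i-\theta(\sigma^2-1)\le\theta.\tag{22}$$

**Step 1: One user.** For $g>0$, let $V(g,E,w)$ be the maximum of $gw\ell-\theta n$ over the states in $\mathcal S(E)$ with share $w$. It is nonnegative, convex in $g$, and nondecreasing in $E$.

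Put $r=\theta/(g+\theta)$ and $s=w+E-\tau q$. For $w>0$ and the largest feasible $\ell$, the objective is

$$(g+\theta)(w\ell-rq)=\frac{g+\theta}\tau\cdot\frac{(E+w-s)\big((w-r)s-w^2\big)}s.$$

Maximizing over $s\in[w,E+w]$ gives

$$V=\frac{g+\theta}\tau\big((B-w)^+\big)^2,\qquad B=\sqrt{(E+w)(w-r)^+}.\tag{23}$$

The maximizer is unique. It is $q=0$ if $B\le w$, and otherwise it is given by $(w-r)s^2=(E+w)w^2$. For $w=1$ and $B>1$, this means

$$(1-r)(1+p)^2=E+1,\qquad\tau\ell=E+2-\sqrt{E+1}\Big(\sqrt{1-r}+\frac1{\sqrt{1-r}}\Big).\tag{24}$$

So the maximizing level at $w=1$ is nondecreasing in $E$ and in $g$. We need two further facts.

*(i) The derivative $\partial V/\partial E$ is nondecreasing in $g$ and in $w$.* Indeed,

$$\frac{\partial V}{\partial E}=\frac{g+\theta}\tau\sqrt{\frac{(w-r)^+}{E+w}}\,(B-w)^+ .$$

Each factor is nondecreasing in $g$ and $w$. For the last factor, note that $\partial B/\partial w\ge1$ when $w>r$.

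*(ii) If $E=\xi+\xi^2$ and $r\ge\xi/(1+\xi)^2$, then $V(g,E,w)\le wV(g,E,1)$ for $0\le w\le1$.* For $w\le r$, we have $V=0$. For $w>r$, the ratio $V/w$ is a constant times the squared positive part of

$$\sqrt{(E+w)(1-r/w)}-\sqrt w.$$

The derivative of this expression in $w$ is nonnegative exactly when $r+3Er/w+E^2r^2/w^3\ge E$. Equality holds at $w=1$ and $r=\xi/(1+\xi)^2$. The left side increases as $w$ decreases or $r$ increases, which proves (ii).

**Step 2: The orthogonal optimum.** The gradient of the objective in $(\ell_k,u_k)$ is a positive multiple of $(g_k,-\theta)$, and $\mathcal O(E_k)$ is convex. So user $k$ maximizes $g_k\ell-\theta u$ over $\mathcal O(E_k)$. Summing over the users gives

$$\sum_{k\le L}V(g_k,E_k,1)=\sum_{k\le L}(g_k\ell_k-\theta u_k)=\theta.\tag{25}$$

If $E_j\ge E_k$ and $x_j^*<x_k^*$, then $g_j\ge g_k$ by (5), which contradicts the monotonicity of the maximizing level. Hence $x_1^*\ge\dots\ge x_L^*$ and $g_1\le\dots\le g_L$. Users with equal energies have equal states.

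Write $E_L=\xi+\xi^2$ and $r_L=\theta/(g_L+\theta)$. Note that $1-\xi/(1+\xi)^2=(E_L+1)/(1+\xi)^2$.

- If $q_L>0$, then $p_L+\tau q_L=E_L$, so (15) says that $p_L\ge\xi$. By (24), $r_L\ge\xi/(1+\xi)^2$.
- If $q_L=0$, then $1-r_L\le1/(E_L+1)\le(E_L+1)/(1+\xi)^2$, with the same conclusion.

Thus (ii) applies with $E=E_L$ to every $g\le g_L$.

**Step 3: An arbitrary design.** Take the states of Corollary 1. Place consecutive intervals of lengths $w_1,w_2,\dots$ along $(0,J]$. Let $\omega_{jk}$ be the length of the overlap of the $k$th interval with $(j-1,j]$.

From here on, sums over $k$ omit users with $w_k=0$, whose contribution to the left side of (22) is nonpositive. Put $\bar g_k=\sum_j\omega_{jk}g_j/w_k$. The $k$th interval ends at or before $\min\{k,L\}$, so $\bar g_k\le g_{\min\{k,L\}}$.

The $J\times J$ matrix with entries $\sum_k\omega_{jk}\pi_{ik}/w_k$ is doubly stochastic. The sequences $(g_i)$ and $(\lambda_i)$ are oppositely ordered. Birkhoff's theorem and the rearrangement inequality therefore give $\sum_ig_i\lambda_i\le\sum_k\bar g_kw_k\ell_k$. So the left side of (22) is at most $\sum_kV(\bar g_k,E_k,w_k)$.

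For $k>L$, we have $V(\bar g_k,E_k,w_k)\le V(\bar g_k,E_L,w_k)$. For $k\le L$, fact (i) gives

$$V(\bar g_k,E_k,w_k)\le V(\bar g_k,E_L,w_k)+\big[V(g_k,E_k,1)-V(g_k,E_L,1)\big],$$

where the bracket is nonnegative. By (ii) and convexity in $g$,

$$\sum_kV(\bar g_k,E_L,w_k)\le\sum_kw_kV(\bar g_k,E_L,1)\le\sum_{j=1}^LV(g_j,E_L,1).$$

Adding these bounds shows that the left side of (22) is at most $\sum_{j=1}^LV(g_j,E_j,1)$. By (25), this equals $\theta$. ∎

## Appendix E: Proof of Theorem 3

For $0<y<E$, let

$$h_E(y)=\frac1{y(1+y)}-\frac1{E-y}.$$

This function is strictly decreasing, and $\Lambda_E'(u)/\Lambda_E(u)=\tau h_E(\tau u)$. A user with $\ell=\Lambda_E(u)$ and $y=\tau u$ has pilot energy $p=(E-y)/(1+y)$, which decreases in $y$. If $E=\xi+\xi^2$, then $p=\xi$ corresponds to $y_\xi=\xi^2/(1+\xi)$. Direct substitution gives

$$h_E(y_\xi)=1/\chi(\xi).\tag{26}$$

**Part (a).** Use the notation of Appendix D, and put $y_k=\tau u_k$. For an active user, stationarity gives $h_{E_k}(y_k)=\theta/(\tau g_k\ell_k)$. Hence $\theta y_k(1+y_k)\le\tau g_k\ell_k$, and this also holds for silent users.

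Sum over $k\le L$ and use $\sum_kg_k\ell_k=\theta\sigma^2=\theta(1+\sum_ky_k/\tau)$. The result is $\sum_ky_k^2\le\tau$. By the Cauchy–Schwarz inequality, $\sigma^2\le1+1/z$.

If $q_L=0$, then (15) holds. Otherwise, (5) gives $\theta\sigma^2\ge Lg_L\ell_L$. Writing $E_L=\xi+\xi^2$ with $\xi\ge\xi_*$, we obtain

$$h_{E_L}(y_L)\ge\frac L{\tau\sigma^2}\ge\frac1{z+z^2}\ge\frac1{\chi(\xi)}.$$

By (26), $p_L\ge\xi$, which is (15). Proposition 1 applies.

**Part (b).** Write $E=\xi+\xi^2$ with $\xi<\xi_*$. Let $y^\circ$ solve $h_E(y^\circ)=1/(z+z^2)$, and let $p^\circ$ be the corresponding pilot energy. By (26), $p^\circ<\xi$, that is, $E-p^\circ>(p^\circ)^2$. Fix a positive integer $m$ so large that

$$(E-p)(m-p)>(m+1)p^2\tag{27}$$

holds at $p=p^\circ$. Take $L$ large with $T=L/\alpha$ an integer, and let $K=L+1$. Give energy $L$ to the first $L-m$ users and energy $E$ to the other $m+1$.

First let $N\to\infty$. Hadamard's and Jensen's inequalities give $\Phi(\mathbf x)-L\ln N\le\sum_i\ln(x_i+1/N)$. For positive $\mathbf x$, the left side tends to $\sum_i\ln x_i$. Therefore every limit point of optimal orthogonal designs maximizes $\sum_k\ln\ell_k-L\ln\sigma^2$. Such a maximizer satisfies

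$$h_{E_k}(y_k)=\frac1{z^2+\bar y},\qquad\bar y=\frac1L\sum_{k\le L}y_k.$$

Applying this to the largest $y_k$ shows that $y_k\le z$ for all $k$.

Now let $L\to\infty$. The strong users have a common value $y$, and $\bar y-y\to0$. Hence $y(1+y)-z^2-y\to0$, so $y\to z$. The value for the weak users therefore tends to $y^\circ$. So, for large $L$ and then large $N$, the optimal orthogonal design has $m$ weak users with common powers $(p,q)$ satisfying $p+\tau q=E$ and (27). Let $\ell$ be their level. Their total noise is $m\ell/p$.

Let all $m+1$ weak users instead use DFT pilots in the same $m$ dimensions. Give each pilot energy $p'$ and data SNR $q'=\ell(w+p')/p'$, where $w=m/(m+1)$. The eigenvalues do not change, and the noise of these users becomes $\ell(m/p'+1)$. At $p'=mp/(m-p)$, the noise is the same as before, while (27) gives

$$p'+\tau q'-E=\frac{p^2}{m-p}-\frac{E-p}{m+1}<0.$$

A slightly larger $p'$ is therefore feasible. It strictly reduces $\sigma^2$, and so beats every orthogonal design. ∎

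## Appendix F: Proof of Lemma 2

Let $W_k=w_1+\dots+w_k$. We construct vectors $\mathbf b_k$ with $\|\mathbf b_k\|^2=w_k$ such that

$$\sum_{j\le k}\mathbf b_j\mathbf b_j^\dagger=\sum_{i\le\lfloor W_k\rfloor}\mathbf e_i\mathbf e_i^\dagger+r\mathbf{vv}^\dagger,\qquad r=W_k-\lfloor W_k\rfloor.$$

Here the $\mathbf e_i$ and $\mathbf v$ are orthonormal, and each $\mathbf e_i$ stays fixed once defined. Given $r$ and $\mathbf v$ from step $k-1$, proceed as follows.

- If $r+w_k\le1$, take $\mathbf b_k=\sqrt{w_k}\,\mathbf v$. In the case of equality, $\mathbf v$ becomes the next $\mathbf e_i$, and a new direction is used as $\mathbf v$.
- If $r+w_k>1$, take $\mathbf b_k=\sqrt{w_k}(\mathbf v\cos\phi+\mathbf v'\sin\phi)$, where $\mathbf v'$ is a new orthogonal unit vector and $\cos^2\phi=(1-r)(1-w_k)/(rw_k)$. Then $r\mathbf{vv}^\dagger+\mathbf b_k\mathbf b_k^\dagger$ has eigenvalues $1$ and $r+w_k-1$. Its eigenvectors become the next $\mathbf e_i$ and the new $\mathbf v$.

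The vectors $\mathbf b_k$ span $\lceil W\rceil$ dimensions. Set $\mathbf a_k=\sqrt{\ell_k/(q_k-\ell_k)}\,\mathbf b_k$, which satisfies (2) by (8).

For $i\le\lfloor W\rfloor$, let $k(i)$ be the first index with $W_{k(i)}\ge i$, and put $t=\ell_{k(i)}$. All later pilots are orthogonal to $\mathbf e_1,\dots,\mathbf e_i$. For $\mathbf y$ in the span of these $i$ vectors,

$$\mathbf y^\dagger\mathbf A^\dagger(\mathbf Q-t\mathbf I)\mathbf{Ay}=\sum_{k\le k(i)}\frac{q_k-t}{q_k-\ell_k}\,\ell_k|\mathbf b_k^\dagger\mathbf y|^2\ge t\|\mathbf y\|^2.$$

Hence $\lambda_i\ge\ell_{k(i)}$.

Let $\ell(y)=\ell_k$ on $(W_{k-1},W_k]$. Then $h(\lambda_i)\ge h(\ell(y))$ for $y\in(i,\min\{i+1,W\}]$. The remaining part of $(0,W]$ has length at most $1$, and there $h(\ell(y))\le h(\ell_1)$. Integrating over $y$ gives (17). ∎

## Appendix G: Proof of Theorem 4

By Lemma 1, it suffices to find a design with

$$\Psi(\boldsymbol\lambda/\sigma^2)\ge\Theta-4\ln\big(1+N/(3L)\big)-9.$$

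Call a state *off* if it is $(0,0,0)$, *private* if $w=1$ and $\ell>0$, and *shared* if $0<w<1$ and $\ell>0$. Any other state can be replaced by the off state without decreasing (20), so we use only these three types.

**Step 1: Multipliers.** Let $\nu$ attain (21), with noise power $\sigma^2$ and minimizer $\delta$ in (20). Put $b=N/\sigma^2$. For this $b$, the infimum in (12) equals $\Theta$. It is attained at some $(a,\mu)$, because $H\ge0$ makes the expression coercive.

Thus $\mathcal L(\nu;a,b,\mu)=\Theta$. It follows that $a=\delta/\sigma^2$ and $\mu(L-\langle w\rangle)=0$. It also follows that each $\nu_k$ is concentrated on the maximizers over $\mathcal S(E_k)$ of

$$U=w\big(f(\ell)-\mu\big)-\beta n,\qquad f(\ell)=\ln(1+a\ell),\quad\beta=b-a.$$

Stationarity of $\delta$ gives $N-\delta=\theta$, where now $\theta=\langle w(1-e^{-f(\ell)})\rangle>0$. Hence $\beta=\theta/\sigma^2>0$. Every maximizer has $U\ge0$, so $f(\ell)\ge\mu$ unless it is off.

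**Step 2: No user has a shared maximizer.** Place the users' probabilities of being private as consecutive intervals in $(0,L]$. Only users $k\ge i$ meet $(i-1,i]$. So the average of $(\ell,n)$ over this unit interval lies in the convex set $\mathcal O(E_i)$, where unfilled parts count as $(0,0)$.

Assign this average to user $i$. The resulting orthogonal design has the same $\sigma^2$. By Jensen's inequality it has $\Psi\ge\Theta$, as required.

**Step 3: Some user has a shared maximizer.** At such a state, $\ell=qp/(w+p)$ with $p=E_k-\tau q$. Put $t=\ell/q\in(0,1)$. Stationarity in $w$ at fixed $q$ gives

$$f(\ell)-\mu=\ell\big[(1-t)f'(\ell)-t\beta\big].$$

Also, $U\ge0$ gives $f(\ell)-\mu\ge\beta\ell(1/t-1)$. Since $t+1/t-1\ge3(1-t)$, every shared maximizer satisfies

$$3\beta\le f'(\ell),\qquad\beta\ell\le\tfrac13,\qquad f(\ell)\le\mu+1.\tag{28}$$

The first inequality gives $e^\mu\le1+a\ell\le\delta/(3\theta)$. In particular $\delta\ge3\theta$, so $\delta\ge3N/4$.

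If $\mu>0$, then $\langle w\rangle=L$, and so $L(1-e^{-\mu})\le\theta\le Ne^{-\mu}/3$. In all cases,

$$\mu\le\ln\big(1+N/(3L)\big).\tag{29}$$

Next consider a user with more than one maximizer. A private maximizer is unique, because $f$ is strictly concave and $\mathcal O(E_k)$ is convex. So this user has an off or shared maximizer, and its maximum of $U$ is at most $1$ by (28). At its private maximizer, if there is one, scaling $(\ell,q)$ down is feasible, which gives $\beta n\le\ell f'(\ell)\le1$. Hence all maximizers of this user satisfy

$$f(\ell)\le\mu+2.\tag{30}$$

**Step 4: Rounding.** We use the Shapley–Folkman lemma [14]: a point in a sum of convex hulls of subsets of $\mathbb R^3$ has a representation in which all but three summands lie in the subsets themselves.

Apply it to the vectors $(w,\,n,\,w(1-e^{-f(\ell)}))$ of each user's maximizers. We obtain a profile of maximizers with the same $\langle w\rangle$, $\sigma^2$ and $\theta$, in which at most three users are randomized. It has the same $\delta$ and the same $\langle U\rangle$, so it is still optimal.

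Silence the randomized users. Give each private user its own dimension, and apply Lemma 2 to the shared users. This takes at most $L$ dimensions.

Let $\ell_{\max}$ be the largest shared level, or $0$ if there is none, and put $c=\sigma^2/(\sigma^2+\ell_{\max})$. By (17) with $h(\lambda)=\lambda$, the new design has noise power $\tilde\sigma^2\le\sigma^2/c$.

For $\delta'\le N$, we have $\ln(1+c\delta'\ell/\sigma^2)\le f(\ell)+\ln\frac43$. So (17), (28) and (30) give

$$\sum_i\ln\Big(1+\frac{\delta'\lambda_i}{\tilde\sigma^2}\Big)\ge\Big\langle w\ln\Big(1+\frac{c\delta'\ell}{\sigma^2}\Big)\Big\rangle-4\mu-7-4\ln\tfrac43.$$

The function $\langle w\ln(1+c\delta'\ell/\sigma^2)\rangle+\kappa(\delta')$ is convex in $(\ln\delta',\ln c)$. At $(\ln\delta,0)$, its value is $\Theta$ and its gradient is $(0,\theta)$. It is therefore at least

$$\Theta+\theta\ln c\ge\Theta-\beta\ell_{\max}\ge\Theta-\tfrac13.$$

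The minimizer in (10) never exceeds $N$. Hence $\Psi(\boldsymbol\lambda/\tilde\sigma^2)\ge\Theta-4\mu-9$, and (29) completes the proof. ∎

## Appendix H: Proof of Theorem 5

Let $r\in(0,1)$ be the maximum of $\sum_kw_k\ell_k/(1+\sum_kq_k)$ over states in $\mathcal S(E)$ with $\sum_kw_k\le L$. By Corollary 1 and the symmetry and concavity of $\Phi$,

$$C\le\Phi(x,\dots,x),\qquad x=\frac r{L(1-r)}.$$

It suffices to show that $r$ is attained by $K'$ identical states with share $L/K'$, since DFT pilots realize these.

By (23), the maximum of $w\ell-rq$ at share $w$ is $v(w)=((B-w)^+)^2/\tau$. The maximum of $\sum_kv(w_k)$ over admissible shares is $r$, and any maximizing shares, with their maximizing states, attain the ratio $r$.

Take maximizing shares, and set $w_k=0$ wherever $v(w_k)=0$. The function $v$ is strictly increasing where it is positive, and $K\ge L$. Hence the shares sum to $L$.

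Put $b=(E+r)/2$ and $c=(E-r)/2$. Where $v>0$, write $w+c=b(\eta+1/\eta)/2$ with $0<\eta<1$, so that $\eta$ decreases in $w$. Then $B-w=c-b\eta$ and

$$\tau v'(w)=\frac{4(c-b\eta)\eta^2}{1-\eta^2}.$$

For $y>0$, the equation $\tau v'=4by$ is equivalent to $P(\eta):=\eta^3-(c/b+y)\eta^2+y=0$. This cubic has exactly one negative root $\eta_0$. At a solution, differentiation gives

$$\tau v''=\frac{8\eta^2P'(\eta)}{(1-\eta^2)^2}.$$

Suppose that two shares in $(0,1)$ differ. By optimality they have the same $v'$, so they correspond to the two positive roots $\eta_1>\eta_2$. Then

$$P'(\eta_1)=(\eta_1-\eta_2)(\eta_1-\eta_0)>(\eta_1-\eta_2)(\eta_2-\eta_0)=-P'(\eta_2)>0.$$

So their values of $v''$ have a positive sum, and a small transfer of share between them increases $\sum_kv(w_k)$. This is a contradiction. Hence all shares in $(0,1)$ have a common value $w$.

Suppose that both $w$ and $1$ occur as shares. The total is an integer, so at least two users have share $w$, and optimality forces $v''(w)\le0$. Thus $w$ corresponds to the smaller positive root of $P$. Since $P>0$ between $0$ and that root, $v'(1)<v'(w)$. Moving a little share from a user at $1$ to a user at $w$ then increases the sum, which is again a contradiction.

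So all positive shares are equal, and so are their maximizing states. ∎
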